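\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem{thm}{Theorem}
\newtheorem*{Def}{Definition}
\newtheorem*{ThmB}{Quillen's Theorem B}
\theoremstyle{definition}
\newtheorem{ex}[Lem]{Example}
\newtheorem{Rem}[Lem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\GW}{\mathcal{GW}}
\newcommand{\VF}{\mathsf{Vect}_{\mathbb{F}_1}}
\newcommand{\br}[1]{\langle #1 \rangle}

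\title[Group completion via brackets]{A short proof of the group completion theorems for uniquely split proto-exact categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the three theorems of Eberhardt, Lorscheid and Young which compare the $K$-theory and Grothendieck--Witt theory of a uniquely split proto-exact category with group completions. The method is to recognize the $Q$-construction and its hermitian version as instances of Quillen's bracket construction. It also shows, with no further hypotheses, that the Grothendieck--Witt space arises from the groupoid of symmetric forms by inverting the hyperbolic forms.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Higher $K$-groups can be extracted from a category through its short exact sequences, using the $Q$-construction \cite{quillen}, or through its direct sum, using group completion. Quillen proved that the two procedures agree for exact categories whose exact sequences split \cite{grayson}, and Schlichting established the hermitian counterpart \cite{schlichting04}, \cite{schlichting21}.

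Eberhardt, Lorscheid and Young \cite{ELY} took up the same comparison for the non-additive categories of $\mathbb{F}_1$-geometry, such as that of finite pointed sets. These categories are proto-exact in the sense of Dyckerhoff and Kapranov \cite{DK}, and they are \emph{uniquely split}: each short exact sequence has exactly one splitting. In this paper we give a short proof of all three main theorems of \cite{ELY}. Beyond elementary homotopy theory, the only result we import is Quillen's Theorem B.

The proof rests on one observation. When splittings are unique, a morphism $U \to V$ in the $Q$-construction is just a decomposition $V \cong K \oplus U \oplus C$, and a morphism $M \to N$ in the hermitian $Q$-construction is just an isometry $N \cong H(K) \oplus M$, where $H$ is the hyperbolic functor. Let $\cS$ and $\cS_h$ be the groupoids of objects and of symmetric forms in the category $\cA$. In terms of Quillen's bracket construction, the observation reads
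\[
Q(\cA) \cong \br{\cS \times \cS, \cS},
\qquad
Q_h(\cA) \cong \br{\cS, \cS_h}.
\]
The group completion $\cS^{-1}\cS$ is a bracket too. Each comparison is then obtained by writing down a triangular action and forgetting coordinates in two different ways.

Section \ref{sec:prelim} contains the definitions and two lemmas on splittings. Section \ref{sec:K} compares the spaces $\cK(\cA) = \Omega BQ(\cA)$ and $\cK^{\oplus}(\cA) = B(\cS^{-1}\cS)$.

\begin{thm}[Theorem \ref{thm:K}]\label{intro:K}
For every uniquely split proto-exact category $\cA$, the spaces $\cK(\cA)$ and $\cK^{\oplus}(\cA)$ are homotopy equivalent.
\end{thm}

In Section \ref{sec:GW} we add a duality. The Grothendieck--Witt space $\GW(\cA)$ is the homotopy fibre of $BQ_h(\cA) \to BQ(\cA)$, and $\GW_H(\cA)$ is its analogue for the groupoid $\cS_H \subset \cS_h$ of hyperbolic forms. The construction which proves Theorem \ref{intro:K} also computes both of these spaces. The resulting formula for $\GW(\cA)$ appears to be new.

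\begin{thm}[Theorem \ref{thm:GW}]\label{intro:GW}
For every uniquely split proto-exact category with duality $\cA$, there are homotopy equivalences
\[
\GW(\cA) \simeq B(\cS^{-1}\cS_h),
\qquad
\GW_H(\cA) \simeq B(\cS^{-1}\cS_H),
\]
where $\cS$ acts through the hyperbolic functor.
\end{thm}

The two hermitian theorems of \cite{ELY} follow quickly. The first concerns the group completion $\GW_H^{\oplus}(\cA) = B(\cS_H^{-1}\cS_H)$.

\begin{thm}[Theorem \ref{thm:hyp}]\label{intro:hyp}
For every uniquely split proto-exact category with duality $\cA$, the spaces $\GW_H(\cA)$ and $\GW_H^{\oplus}(\cA)$ are homotopy equivalent.
\end{thm}

\begin{thm}[Theorem \ref{thm:dec}]\label{intro:dec}
If, in addition, $\cA$ is combinatorial and noetherian, then
\[
\GW(\cA) \simeq \bigsqcup_{w \in W_0(\cA)} BG_{S_w} \times \GW_H(\cA).
\]
Here $G_{S_w}$ is the isometry group of an isotropically simple form $S_w$ in the Witt class $w$.
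\end{thm}

The original proofs of Theorems \ref{intro:K}, \ref{intro:hyp} and \ref{intro:dec} proceed as follows. For the first, \cite{ELY} adapts Quillen's argument with the category of extensions, and refers to the exact case for the contractibility of its localization. For the second, it builds a further fibration sequence from comma categories, following Charney and Lee \cite{CL}, and compares the two sequences as in \cite{HS}. For the third, it analyses the category of extensions again over each component of $Q_h(\cA)$. Here these steps are replaced by applications of one elementary statement, Lemma \ref{lem:proj}. There is also a route to Theorem \ref{intro:K} alone, familiar for finite pointed sets, which identifies Waldhausen's construction with a bar construction; compare \cite{segal} and \cite[\S 1.8]{waldhausen}. It relies on two further theorems, relating these models to $Q(\cA)$ and to $\cS^{-1}\cS$, and we need neither.

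Several ingredients are borrowed. The tools of Section \ref{sec:brackets} and the cofinality argument of Section \ref{sec:hyp} are Quillen's \cite{grayson}, \cite[\S IV.4]{weibel}, and our contractible category $\cL$ is a relative of his localized category of extensions. Pulling such a category back to the hermitian $Q$-construction is an idea from \cite{HS} and \cite{ELY}. The view of a bracket as a homotopy quotient is developed in \cite{thomason} and \cite{lehner}, and the view of the hermitian $Q$-construction as a homotopy quotient by hyperbolic forms underlies \cite{CL} and \cite{schlichting04}. Lemma \ref{lem:rigid}, Corollary \ref{cor:iso} and Lemma \ref{lem:product} are essentially in \cite{ELY}, and we prove them afresh. Our contribution is the identification of both $Q$-constructions with brackets, and the triangular actions which exploit it.


\section{Uniquely split proto-exact categories with duality}
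\label{sec:prelim}

This section fixes terminology, which follows \cite[\S 1]{ELY}, and proves two lemmas on splittings. All categories are essentially small. We suppress the associativity, unit and symmetry isomorphisms of symmetric monoidal categories, and so reorder direct summands freely.

\subsection{Proto-exact categories}

Let $\cA$ be a category with a zero object and two classes of morphisms, called inflations ($\rightarrowtail$) and deflations ($\twoheadrightarrow$). Call a commutative square \emph{admissible} if its horizontal arrows are inflations and its vertical arrows are deflations. Then $\cA$ is \emph{proto-exact} if the following hold.
\begin{enumerate}[label=(\roman*)]
\item Both classes contain the isomorphisms and are closed under composition. Each $0 \to U$ is an inflation and each $U \to 0$ is a deflation.
\item An admissible square is cartesian precisely when it is cocartesian.
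\item All diagrams $W \rightarrowtail X \twoheadleftarrow V$ and $W \twoheadleftarrow U \rightarrowtail V$ extend to bicartesian admissible squares.
\end{enumerate}
A \emph{conflation} $U \rightarrowtail X \twoheadrightarrow V$ is a bicartesian admissible square with lower left corner $0$, so that its two arrows form a kernel--cokernel pair. Every inflation and every deflation belongs to a conflation. By a subobject we always mean one given by an inflation.

An \emph{exact direct sum} is a symmetric monoidal structure $\oplus$ with unit $0$ under which the sum of two bicartesian admissible squares is again such a square. The maps $0 \to V \to 0$ induce natural morphisms $i_U : U \rightarrowtail U \oplus V$ and $\pi_U : U \oplus V \twoheadrightarrow U$ with $\pi_U i_U = \id_U$, and $U \rightarrowtail U \oplus V \twoheadrightarrow V$ is a conflation. By naturality, \emph{a sum $f \oplus g$ determines $f$ and $g$}. The definition in \cite{ELY} has two more axioms. We need only the following part of them, and only in Section \ref{sec:dec}:
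\begin{equation}\label{eq:DS3}
\text{a morphism $f$ with source $U \oplus V$ is determined by $f i_U$ and $f i_V$.}
\end{equation}

\begin{Def}
A splitting of a conflation $U \overset{i}{\rightarrowtail} X \overset{\pi}{\twoheadrightarrow} V$ is an isomorphism $\phi : U \oplus V \to X$ with $\phi i_U = i$ and $\pi \phi = \pi_V$. A proto-exact category with exact direct sum is uniquely split if each conflation has exactly one splitting.
\end{Def}

For the rest of the paper, $\cA$ is uniquely split and $\cS$ is its maximal subgroupoid.

\begin{Lem}\label{lem:rigid}
An isomorphism $\phi : U \oplus V \to U' \oplus V'$ which carries the subobject $U$ onto $U'$ is a direct sum of isomorphisms $a : U \to U'$ and $b : V \to V'$.
\end{Lem}

\begin{proof}
Let $a$ be the restriction of $\phi$ and $b$ the induced isomorphism of cokernels. Then $(a \oplus b)^{-1} \phi$ and the identity are both splittings of $U \rightarrowtail U \oplus V \twoheadrightarrow V$.
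\end{proof}

\subsection{Symmetric forms}

A \emph{duality} on $\cA$ consists of a monoidal functor $P : \cA^{\op} \to \cA$ which preserves zero objects and bicartesian admissible squares, and a monoidal natural isomorphism $\Theta : \id \Rightarrow PP$ with $P(\Theta_U) \Theta_{PU} = \id_{PU}$. Here $P$ exchanges inflations and deflations. We identify $P(U \oplus V)$ with $PU \oplus PV$, so that $P(i_U) = \pi_{PU}$ and $P(\pi_U) = i_{PU}$. This identification is a splitting, hence unique, hence compatible with the symmetry.

A \emph{symmetric form} is an object $N$ with an isomorphism $\psi_N : N \to PN$ such that $P(\psi_N) \Theta_N = \psi_N$. An \emph{isometry} is an isomorphism $\phi : M \to N$ with $P(\phi) \psi_N \phi = \psi_M$. Forms and isometries make up a symmetric monoidal groupoid $\cS_h$. The \emph{hyperbolic form} $H(U)$ is $U \oplus PU$ with the form
\[
\Theta_U \oplus \id_{PU} : U \oplus PU \longrightarrow PPU \oplus PU = P(U \oplus PU).
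\]
Setting $H(a) = a \oplus P(a)^{-1}$ gives a symmetric monoidal functor $H : \cS \to \cS_h$. Let $\cS_H \subset \cS_h$ be the full subgroupoid of forms isometric to some $H(U)$.

For an inflation $i : U \rightarrowtail N$ into a form, put $U^{\perp} = \ker(P(i) \psi_N)$. We have
\begin{equation}\label{eq:perp}
U^{\perp\perp} = U.
\end{equation}
Indeed, let $j : U^{\perp} \rightarrowtail N$ be the inclusion. Applying $P$ to the conflation $U^{\perp} \rightarrowtail N \twoheadrightarrow PU$ shows that $P(P(i) \psi_N) \Theta_U = \psi_N i$ is a kernel of $P(j)$.

The subobject $U$ is \emph{isotropic} if $i$ factors through an inflation $U \rightarrowtail U^{\perp}$. A form is \emph{metabolic} if it has a subobject with $U = U^{\perp}$, and \emph{isotropically simple} if its only isotropic subobject is $0$.

\begin{Lem}\label{lem:form}
Let $\psi$ be a symmetric form on $N = K \oplus M \oplus C$ such that $K^{\perp} = K \oplus M$. Then $\mu = P(i_M) \psi i_M$ is a symmetric form on $M$, and there is an isomorphism $b : C \to PK$ for which $\id_K \oplus \id_M \oplus b$ is an isometry $N \to H(K) \oplus (M, \mu)$.
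\end{Lem}

\begin{proof}
Write $PN = PC \oplus PM \oplus PK$. The isomorphism $\psi$ carries $K \oplus M = K^{\perp}$ onto $\ker P(i_K) = PC \oplus PM$. By \eqref{eq:perp}, it carries $K = (K \oplus M)^{\perp}$ onto $\ker P(i_{K \oplus M}) = PC$. Two applications of Lemma \ref{lem:rigid} give $\psi = a \oplus \mu \oplus b$ with isomorphisms $a : K \to PC$, $\mu : M \to PM$ and $b : C \to PK$. Comparing summands in $\psi = P(\psi) \Theta_N$ yields $\mu = P(\mu) \Theta_M$ and $a = P(b) \Theta_K$. The last equation says that $\id_K \oplus b$ pulls the hyperbolic form back to $a \oplus b$.
\end{proof}

\begin{Cor}\label{cor:iso}
If $K \rightarrowtail N$ is isotropic, then $N \cong H(K) \oplus M$ for a symmetric form $M$. A form is metabolic if and only if it lies in $\cS_H$.
\end{Cor}

\begin{proof}
Split the inflations $K \rightarrowtail K^{\perp}$ and $K^{\perp} \rightarrowtail N$ and apply Lemma \ref{lem:form}. If $K = K^{\perp}$, then $M = 0$. Conversely, $K = K^{\perp}$ in $H(K)$.
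\end{proof}


\section{Algebraic $K$-theory via the bracket construction}
\label{sec:K}

We recall the bracket construction, identify $Q(\cA)$ with a bracket and deduce Theorem \ref{intro:K}. Homotopical terms applied to categories and functors refer to classifying spaces.

\subsection{Brackets and direct sum $K$-theory}
\label{sec:brackets}

Let $h : \cT \to \cY$ be a symmetric monoidal functor between symmetric monoidal groupoids. We regard it as the action $t \cdot y = h(t) \oplus y$. The \emph{bracket} $\br{\cT, \cY}$ is a category with the same objects as $\cY$. A morphism $y \to y'$ is a class $[t, \phi]$ of pairs with $t \in \cT$ and $\phi : h(t) \oplus y \to y'$ in $\cY$, subject to
\[
[t', \phi] = [t, \phi \circ (h(\tau) \oplus \id_y)]
\qquad \text{for all } \tau : t \to t'.
\]
Composition is given by $[t', \phi'] \circ [t, \phi] = [t' \oplus t, \phi' \circ (\id \oplus \phi)]$. Each $z \in \cY$ defines a \emph{translation} functor on $\br{\cT, \cY}$, namely $y \mapsto z \oplus y$ and $[t, \phi] \mapsto [t, \id_z \oplus \phi]$.

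The \emph{localization} $\cT^{-1} \cY$ is the bracket $\br{\cT, \cT \times \cY}$ formed using $t \mapsto (t, h(t))$. The direct sum $K$-theory space of $\cA$ is $\cK^{\oplus}(\cA) = B(\cS^{-1} \cS)$.

\begin{Lem}\label{lem:transl}
\begin{enumerate}[label=(\roman*)]
\item The category $\br{\cT, \cT}$ formed using $h = \id$ is contractible.
\item If $z$ is a direct summand of some $h(t)$, then translation by $z$ is a homotopy equivalence of $\br{\cT, \cY}$.
\end{enumerate}
\end{Lem}

\begin{proof}
In $\br{\cT, \cT}$ the object $0$ is initial. For (ii), the morphisms $[t, \id] : y \to h(t) \oplus y$ form a natural transformation from the identity to translation by $h(t)$; for a morphism $[s, \phi]$, the two composites in the naturality square are identified by the symmetry $s \oplus t \cong t \oplus s$. If $z \oplus z' \cong h(t)$, then the translations by $z$ and $z'$ are therefore homotopy inverse.
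\end{proof}

A functor $p : \mathcal{C} \to \mathcal{D}$ is \emph{precofibred} if each $f : d \to d'$ admits a functor $f_* : p^{-1}(d) \to p^{-1}(d')$ such that morphisms $x \to x'$ over $f$ correspond, naturally in $x$ and $x'$, to morphisms $f_* x \to x'$ in $p^{-1}(d')$. We call $p$ a \emph{homotopy fibration} if, for each object $d$, the natural map from $Bp^{-1}(d)$ to the homotopy fibre of $Bp$ over $d$ is a homotopy equivalence. Such a functor is a homotopy equivalence if its fibres are contractible. If instead its base is contractible, then each fibre is homotopy equivalent to $\mathcal{C}$. We use the following form of Quillen's theorem \cite[\S 1, Corollary to Theorem B]{quillen}.

\begin{ThmB}
A precofibred functor for which every $f_*$ is a homotopy equivalence is a homotopy fibration.
\end{ThmB}

Call the action of $\cT$ on $\cY$ \emph{free} if the functor $t \mapsto h(t) \oplus y$ is faithful for each $y$. Every action to which we apply this notion is free because $f \oplus g$ determines $f$ and $g$, and we do not comment on this again.

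\begin{Lem}\label{lem:proj}
Let $\cT_1 \times \cT_2$ act on $\cY_1 \times \cY_2$ by
\[
(t_1, t_2) \cdot (y_1, y_2) = \big( a(t_1) \oplus y_1,\ b(t_1) \oplus c(t_2) \oplus y_2 \big),
\]
where $a$, $b$, $c$ are symmetric monoidal functors and the action of $\cT_1$ on $\cY_1$ is free. Then every fibre of the projection
\[
p : \br{\cT_1 \times \cT_2, \cY_1 \times \cY_2} \longrightarrow \br{\cT_1, \cY_1}
\]
is isomorphic to $\br{\cT_2, \cY_2}$. If this category is contractible, or if each $b(t_1)$ is a direct summand of some $c(t_2)$, then $p$ is a homotopy fibration.
\end{Lem}

\begin{proof}
Fix a morphism $f : y_1 \to y_1'$ of the base and a representative $(t_1, \phi_1)$ of it. Each morphism $(y_1, y_2) \to (y_1', y_2')$ over $f$ has a representative $((t_1, t_2), (\phi_1, \phi_2))$ with this $t_1$ and $\phi_1$. By freeness, an isomorphism $(\tau_1, \tau_2)$ relating two such representatives has $\tau_1 = \id$. Passing to $[t_2, \phi_2]$ therefore gives a bijection
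\[
\{ \text{morphisms $(y_1, y_2) \to (y_1', y_2')$ over $f$} \}
\cong
\Hom_{\br{\cT_2, \cY_2}} \big( b(t_1) \oplus y_2, y_2' \big).
\]
For $f = \id$ and $t_1 = 0$, this identifies the fibre with $\br{\cT_2, \cY_2}$. For general $f$, the formula for composition shows that the bijection is natural in $y_2$ and $y_2'$. So $p$ is precofibred and $f_*$ is translation by $b(t_1)$. Under the first hypothesis $f_*$ is trivially a homotopy equivalence, and under the second it is one by Lemma \ref{lem:transl}(ii). Now apply Theorem B.
\end{proof}

\subsection{The $Q$-construction as a bracket}

The category $Q = Q(\cA)$ has the same objects as $\cA$. Its morphisms $U \to V$ are the isomorphism classes of spans $U \twoheadleftarrow E \rightarrowtail V$, composed by pullback. The $K$-theory space is $\cK(\cA) = \Omega BQ$, based at $0$.

Let $\cS^2 = \cS \times \cS$ act on $\cS$ through $\oplus$. We write $(K, C) \cdot U = K \oplus U \oplus C$.

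\begin{Prop}\label{prop:Q}
There is an isomorphism of categories $\br{\cS^2, \cS} \to Q$ which is the identity on objects and sends $[(K, C), \phi] : U \to V$ to the span
\[
U \xleftarrow{\ \pi_U\ } K \oplus U \xrightarrow{\ \phi \circ i_{K \oplus U}\ } V.
\]
\end{Prop}

\begin{proof}
The assignment is well defined by naturality of $i$ and $\pi$, and it preserves identities. For an inflation $j : E \rightarrowtail V$, the pullback of $j$ along $\pi_V : K' \oplus V \twoheadrightarrow V$ is $\id_{K'} \oplus j$, because the square in question is the direct sum of the bicartesian squares
\[
\begin{tikzcd}
K' \ar[r, equal] \ar[d, two heads] & K' \ar[d, two heads] \\
0 \ar[r, equal] & 0
\end{tikzcd}
\qquad \text{and} \qquad
\begin{tikzcd}
E \ar[r, tail, "j"] \ar[d, equal] & V \ar[d, equal] \\
E \ar[r, tail, "j"] & V.
\end{tikzcd}
\]
Taking $j = \phi \circ i_{K \oplus U}$ shows that composition is preserved.

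Given a span $U \twoheadleftarrow E \rightarrowtail V$, split its two legs to obtain $E \cong K \oplus U$ and $V \cong E \oplus C$. This proves fullness. Suppose that $[(K, C), \phi]$ and $[(K', C'), \phi']$ give isomorphic spans. Then $\phi'^{-1} \phi$ restricts to an isomorphism $e : K \oplus U \to K' \oplus U$ with $\pi_U e = \pi_U$. In particular, $e$ carries $K$ onto $K'$. Two applications of Lemma \ref{lem:rigid} give $\phi'^{-1} \phi = a \oplus \id_U \oplus b$, so the two classes coincide.
\end{proof}

\subsection{The Group Completion Theorem for $K$-theory}

\begin{Thm}\label{thm:K}
For every uniquely split proto-exact category $\cA$, there is a homotopy equivalence $\cK(\cA) \simeq \cK^{\oplus}(\cA)$.
\end{Thm}

\begin{proof}
Let $\cL = \br{\cS^3, \cS^3}$ be the bracket of the action
\begin{equation}\label{eq:L}
(A, K, C) \cdot (U, V, W) = (A \oplus U,\ A \oplus K \oplus V,\ K \oplus C \oplus W).
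\end{equation}
Forgetting first $C, W$ and then $K, V$ gives projections
\[
\cL \longrightarrow \br{\cS^2, \cS^2} \longrightarrow \br{\cS, \cS}.
\]
By Lemma \ref{lem:proj}, both are homotopy fibrations with contractible fibre $\br{\cS, \cS}$. Hence $\cL$ is contractible.

Forgetting $A, U, V$ instead gives a projection
\[
q : \cL \longrightarrow \br{\cS^2, \cS} = Q.
\]
In the notation of Lemma \ref{lem:proj}, we have $b(K, C) = (0, K)$ and $c(A) = (A, A)$. Since $(0, K)$ is a summand of $(K, K)$, the functor $q$ is a homotopy fibration with fibre $\cS^{-1} \cS$. Its source is contractible, so $B(\cS^{-1} \cS) \simeq \Omega BQ$.
\end{proof}


\section{Grothendieck--Witt theory via the bracket construction}
\label{sec:GW}

From now on $\cA$ carries a duality. We identify $Q_h(\cA)$ with a bracket and prove Theorem \ref{intro:GW} by pulling back the fibration $q$. Theorems \ref{intro:hyp} and \ref{intro:dec} are then statements about symmetric monoidal groupoids.

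\subsection{The hermitian $Q$-construction as a bracket}

The objects of $Q_h = Q_h(\cA)$ are the symmetric forms. Its morphisms $M \to N$ are those morphisms $M \overset{\pi}{\twoheadleftarrow} E \overset{j}{\rightarrowtail} N$ of $Q$ for which $E^{\perp}$ is isotropic and
\begin{equation}\label{eq:Qh}
\begin{tikzcd}[column sep=4em]
E \ar[r, tail, "j"] \ar[d, two heads, "\pi"'] & N \ar[d, two heads, "P(j) \psi_N"] \\
M \ar[r, tail, "P(\pi) \psi_M"'] & PE
\end{tikzcd}
\end{equation}
is a bicartesian square. Let $Q_H \subset Q_h$ be the full subcategory on the objects of $\cS_H$, and let $F : Q_h \to Q$ forget the form. The spaces $\GW(\cA)$ and $\GW_H(\cA)$ are the homotopy fibres over $0$ of $BQ_h \to BQ$ and $BQ_H \to BQ$, respectively.

Let $\cS$ act on $\cS_h$ and $\cS_H$ through $H$.

\begin{Prop}\label{prop:Qh}
There are isomorphisms of categories $\br{\cS, \cS_h} \cong Q_h$ and $\br{\cS, \cS_H} \cong Q_H$ under which $F$ is given by $[K, \phi] \mapsto [(K, PK), \phi]$.
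\end{Prop}

\begin{proof}
The formula defines a functor $\br{\cS, \cS_h} \to \br{\cS^2, \cS} = Q$. We must show that it maps the morphisms $M \to N$ bijectively onto $\Hom_{Q_h}(M, N)$. The claim for $Q_H$ follows by passing to full subcategories.

If $[K, \phi]$ and $[K', \phi']$ have the same image, then $\phi'^{-1} \phi = a \oplus b \oplus \id_M$ with $a : K \to K'$ and $b : PK \to PK'$. As this is an isometry, $P(a) b = \id_{PK}$. Thus $a \oplus b = H(a)$ and $[K, \phi] = [K', \phi']$.

To see that the image of $[K, \phi]$ lies in $Q_h$, we may assume that $\phi = \id$, so that $N = H(K) \oplus M$ and $E = K \oplus M$. Then \eqref{eq:Qh} is the direct sum of the conflation $K \rightarrowtail H(K) \twoheadrightarrow PK$ and a square of isomorphisms, and so is bicartesian. Moreover, $E^{\perp} = K$ is isotropic, since $K^{\perp} = K \oplus M$.

Conversely, take a morphism $M \to N$ of $Q_h$. By Proposition \ref{prop:Q}, we may assume that $N = K \oplus M \oplus C$ as an object, with $E = K \oplus M$, $\pi = \pi_M$ and $j = i_E$. The vertical arrows of the cartesian square \eqref{eq:Qh} have the same kernel, so $E^{\perp} = K$, and $K^{\perp} = E$ by \eqref{eq:perp}. Commutativity of the square gives $P(i_M) \psi_N i_M = \psi_M$. By Lemma \ref{lem:form}, there is an isometry $H(K) \oplus M \to N$ of the form $\phi = \id_K \oplus \id_M \oplus b^{-1}$. The given morphism is the image of $[K, \phi]$.
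\end{proof}

\subsection{Inverting the hyperbolic forms}

\begin{Thm}\label{thm:GW}
For every uniquely split proto-exact category with duality $\cA$, there are homotopy equivalences $\GW(\cA) \simeq B(\cS^{-1} \cS_h)$ and $\GW_H(\cA) \simeq B(\cS^{-1} \cS_H)$.
\end{Thm}

\begin{proof}
Let $\cX$ be $\cS_h$ or $\cS_H$, and let $\cL_{\cX} = \br{\cS^2, \cS^2 \times \cX}$ be the bracket of the action
\[
(A, K) \cdot (U, V, M) = (A \oplus U,\ A \oplus K \oplus V,\ H(K) \oplus M).
\]
Setting $C = PK$ in \eqref{eq:L} and forgetting the form on $M$ defines the top arrow of a commutative square
\[
\begin{tikzcd}
\cL_{\cX} \ar[r] \ar[d] & \cL \ar[d, "q"] \\
\br{\cS, \cX} \ar[r, "F"'] & Q,
\end{tikzcd}
\]
whose left arrow forgets $A, U, V$. By Lemma \ref{lem:proj}, applied exactly as for $q$, the left arrow is a homotopy fibration with fibre $\cS^{-1} \cS$. The top arrow maps each of its fibres isomorphically onto a fibre of $q$, so the square is homotopy cartesian. As $\cL$ is contractible, $B\cL_{\cX}$ is homotopy equivalent to the homotopy fibre of $BF$ over $0$. By Proposition \ref{prop:Qh}, this is $\GW(\cA)$ or $\GW_H(\cA)$, respectively.

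Forgetting $K, V, M$ instead gives a projection $\cL_{\cX} \to \br{\cS, \cS}$ with $b(A) = (A, 0)$ and $c(K) = (K, H(K))$. Since $(A, 0)$ is a summand of $(A, H(A))$, Lemma \ref{lem:proj} shows that this is a homotopy fibration with fibre $\cS^{-1} \cX$. Its base is contractible, so $B\cL_{\cX} \simeq B(\cS^{-1} \cX)$.
\end{proof}

\subsection{The hyperbolic Group Completion Theorem}
\label{sec:hyp}

The direct sum Grothendieck--Witt spaces are $\GW^{\oplus}(\cA) = B(\cS_h^{-1} \cS_h)$ and $\GW_H^{\oplus}(\cA) = B(\cS_H^{-1} \cS_H)$.

\begin{Thm}\label{thm:hyp}
For every uniquely split proto-exact category with duality $\cA$, there is a homotopy equivalence $\GW_H(\cA) \simeq \GW_H^{\oplus}(\cA)$.
\end{Thm}

\begin{proof}
Put $\cX = \cS_H$. By Theorem \ref{thm:GW}, it suffices to compare $\cS^{-1} \cX$ with $\cX^{-1} \cX$. Consider the bracket $\br{\cS \times \cX, \cS \times \cX \times \cX}$ of the action
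\[
(A, N) \cdot (U, M, M') = (A \oplus U,\ N \oplus M,\ H(A) \oplus N \oplus M').
\]
Keeping only $A, U$ projects it to $\br{\cS, \cS}$ with fibre $\cX^{-1} \cX$, and $b(A) = (0, H(A))$ is a summand of $(H(A), H(A))$. Keeping only $N, M$ projects it to $\br{\cX, \cX}$ with fibre $\cS^{-1} \cX$, and $b(N) = (0, N)$ is a summand of $(A, H(A))$ for any $A$ with $N \cong H(A)$. By Lemma \ref{lem:proj}, both projections are homotopy fibrations. Their bases are contractible, so their fibres are homotopy equivalent.
\end{proof}

\begin{Rem}
If every symmetric form is an orthogonal summand of a hyperbolic one, then the same proof applies to $\cX = \cS_h$ and gives $\GW(\cA) \simeq \GW^{\oplus}(\cA)$.
\end{Rem}

\subsection{The decomposition of $\GW(\cA)$ by Witt classes}
\label{sec:dec}

The category $\cA$ is \emph{noetherian} if ascending chains of subobjects of any object stabilize. It is \emph{combinatorial} if every inflation into a direct sum $X_1 \oplus X_2$ is, up to an isomorphism of its source, a sum of inflations $L_1 \rightarrowtail X_1$ and $L_2 \rightarrowtail X_2$, and dually for deflations. The Witt monoid $W_0(\cA)$ consists of the symmetric forms, two of which are identified if they become isometric after adding a metabolic form to each.

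\begin{Thm}\label{thm:dec}
Let $\cA$ be a uniquely split proto-exact category with duality which is combinatorial and noetherian. Each $w \in W_0(\cA)$ contains an isotropically simple form $S_w$, unique up to isometry. Writing $G_{S_w}$ for its isometry group, there is a homotopy equivalence
\[
\GW(\cA) \simeq \bigsqcup_{w \in W_0(\cA)} BG_{S_w} \times \GW_H(\cA).
\]
\end{Thm}

Let $\cS_I \subset \cS_h$ be the full subgroupoid of isotropically simple forms.

\begin{Lem}\label{lem:product}
Under the hypotheses of Theorem \ref{thm:dec}, the functor $\oplus : \cS_H \times \cS_I \to \cS_h$ is an equivalence.
\end{Lem}

\begin{proof}
The functor is faithful. If $N \cong H(U) \oplus M$ and $M$ is not isotropically simple, then Corollary \ref{cor:iso} gives $N \cong H(U \oplus K) \oplus M'$ with $K \neq 0$. Starting from $U = 0$, this step produces a strictly ascending chain of subobjects of $N$, and so can be repeated only finitely often. Hence the functor is essentially surjective.

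For fullness, we first prove the following claim: if $M \in \cS_I$ and $k : L \rightarrowtail N \oplus M$ is an inflation with $P(k) \psi_{N \oplus M} k = 0$, then $\pi_M k = 0$. Write $k = k_1 \oplus k_2$ with $k_2 : L_2 \rightarrowtail M$, so that $P(k_2) \psi_M k_2 = 0$. Split the conflation $L_2^{\perp} \rightarrowtail M \twoheadrightarrow PL_2$, and write $k_2 = l_1 \oplus l_2$ with respect to $M \cong L_2^{\perp} \oplus PL_2$. The projection to $PL_2$ is $P(k_2) \psi_M$, so the monomorphism $l_2$ vanishes and its source is $0$. Thus $k_2$ factors through the inflation $l_1 : L_2 \rightarrowtail L_2^{\perp}$. So $L_2$ is isotropic in $M$, whence $L_2 = 0$ and the claim follows.

Now let $\phi : H(U) \oplus M \to H(U') \oplus M'$ be an isometry with $M, M' \in \cS_I$. The claim applies to $\phi i_U$ and $\phi i_{PU}$, so $\pi_{M'} \phi i_{H(U)} = 0$ by \eqref{eq:DS3}. That is, $\phi$ maps $H(U)$ into $H(U')$. The same argument applies to $\phi^{-1}$, so $\phi$ carries $H(U)$ onto $H(U')$. By Lemma \ref{lem:rigid}, we have $\phi = a \oplus b$, and $a$ and $b$ are isometries because their sum is.
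\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dec}]
By Lemma \ref{lem:product}, each form is a sum of a hyperbolic form and an isotropically simple form. The latter is unique up to isometry and does not change when a hyperbolic form is added. Metabolic and hyperbolic forms coincide by Corollary \ref{cor:iso}, so $\pi_0(\cS_I) \to W_0(\cA)$ is a bijection and $B\cS_I \simeq \bigsqcup_w BG_{S_w}$.

The equivalence of Lemma \ref{lem:product} respects the action of $\cS$, where $\cS$ acts on $\cS_H \times \cS_I$ through the first factor. It therefore induces an equivalence of categories
\[
\cS^{-1} \cS_H \times \cS_I \longrightarrow \cS^{-1} \cS_h,
\qquad
((U, N), M) \longmapsto (U, N \oplus M).
\]
By Theorem \ref{thm:GW}, this gives $\GW(\cA) \simeq B\cS_I \times \GW_H(\cA)$.
\end{proof}

\begin{ex}
Let $\VF$ be the category of finite sets and partial injections, with disjoint union as direct sum and inversion of partial injections as duality. A symmetric form is an involution. It is hyperbolic if it has no fixed points and isotropically simple if it is the identity. Hence $\cS_I \cong \cS$ and $\cS_h \simeq \cS_H \times \cS$ as symmetric monoidal groupoids, so that
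\[
\GW(\VF) \simeq B\cS \times \GW_H(\VF),
\]
whereas
\[
\GW^{\oplus}(\VF) \simeq B(\cS^{-1} \cS) \times \GW_H(\VF).
\]
This is the discrepancy found in \cite{ELY}. Theorem \ref{thm:GW} locates its source: the hermitian $Q$-construction inverts only the hyperbolic forms.
\end{ex}

\begin{thebibliography}{99}

\bibitem{CL}
R.~Charney and R.~Lee.
\newblock On a theorem of Giffen.
\newblock {\em Michigan Math. J.}, 33(2):169--186, 1986.

\bibitem{DK}
T.~Dyckerhoff and M.~Kapranov.
\newblock {\em Higher Segal Spaces}.
\newblock Lecture Notes in Math. 2244. Springer, 2019.

\bibitem{ELY}
J.\,N. Eberhardt, O.~Lorscheid, and M.\,B. Young.
\newblock Group completion in the $K$-theory and Grothendieck--Witt theory of proto-exact categories.
\newblock arXiv:2009.12635, 2020.

\bibitem{grayson}
D.~Grayson.
\newblock Higher algebraic $K$-theory. II (after Daniel Quillen).
\newblock In {\em Algebraic $K$-theory (Evanston, 1976)}, Lecture Notes in Math. 551, pages 217--240. Springer, 1976.

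\bibitem{HS}
J.~Hornbostel and M.~Schlichting.
\newblock Localization in Hermitian $K$-theory of rings.
\newblock {\em J. London Math. Soc. (2)}, 70(1):77--124, 2004.

\bibitem{lehner}
G.~Lehner.
\newblock Group completion via the action $\infty$-category.
\newblock arXiv:2405.12118, 2024.

\bibitem{quillen}
D.~Quillen.
\newblock Higher algebraic $K$-theory. I.
\newblock In {\em Algebraic $K$-theory, I (Seattle, 1972)}, Lecture Notes in Math. 341, pages 85--147. Springer, 1973.

\bibitem{schlichting04}
M.~Schlichting.
\newblock Hermitian $K$-theory on a theorem of Giffen.
\newblock {\em $K$-Theory}, 32(3):253--267, 2004.

\bibitem{schlichting21}
M.~Schlichting.
\newblock Higher $K$-theory of forms I. From rings to exact categories.
\newblock {\em J. Inst. Math. Jussieu}, 20, 2021.

\bibitem{segal}
G.~Segal.
\newblock Categories and cohomology theories.
\newblock {\em Topology}, 13:293--312, 1974.

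\bibitem{thomason}
R.\,W. Thomason.
\newblock First quadrant spectral sequences in algebraic $K$-theory via homotopy colimits.
\newblock {\em Comm. Algebra}, 10(15):1589--1668, 1982.

\bibitem{waldhausen}
F.~Waldhausen.
\newblock Algebraic $K$-theory of spaces.
\newblock In {\em Algebraic and geometric topology (New Brunswick, 1983)}, Lecture Notes in Math. 1126, pages 318--419. Springer, 1985.

\bibitem{weibel}
C.~Weibel.
\newblock {\em The $K$-book: An introduction to algebraic $K$-theory}.
\newblock Graduate Studies in Mathematics 145. American Mathematical Society, 2013.

\end{thebibliography}

\end{document}
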